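\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\Proof}{\noindent{\it Proof\,}:\ }
\newcommand{\QED}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\pa}{\partial}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title{Persistent singularities of improper affine spheres \\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent {\it Abstract}:
In two variables, the generic singularities of geometric solutions to $\Hess = c$
are found by a transversality argument.
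We show that this principle is false in every dimension $n \geq 4$:
there are open sets of solutions all of which carry singularities that the dimension count forbids.
For $n = 5$ they include points of corank three, which a generic wave front does not have.
For each pair of coranks of the front and its dual, we determine the smallest codimension
in which that pair can be forced topologically, and we realize it by solutions in sufficiently high dimension.
For large coranks it is about half of the expected codimension.
}

\section{Introduction.}

Let $c \neq 0$ and let $z(x_1, \dots, x_n)$ satisfy
$$
\Hess(z) = \det\left(\frac{\pa^2 z}{\pa x_i\pa x_j}\right) = c.
$$
The graph of $z$ is an {\it improper affine sphere}.
By the theorem of J\"orgens, Calabi and Pogorelov \cite{J}\cite{C}\cite{P},
an entire convex solution is quadratic.
One therefore admits solutions with singularities, and asks which singularities a generic one has.

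On $M = \R^{2n+1}$, with coordinates $(x, z, p)$, set
$$
\theta = dz - \sum p_i\,dx_i, \qquad
\omega = c\,dx_1\wedge\dots\wedge dx_n - dp_1\wedge\dots\wedge dp_n.
$$
A $C^\infty$ immersion $f : N^n \to M$ with $f^*\theta = 0$ and $f^*\omega = 0$ is a {\it geometric solution}.
The Legendrian fibrations $\pi_1(x,z,p) = (x,z)$ and $\pi_2(x,z,p) = (p,\, x\cdot p - z)$
give its front $\pi_1\circ f$ and the dual front $\pi_2\circ f$.
We write $\Sigma^{k,l}(f)$ for the set of points where $\pi_1\circ f$ has corank $k$ and $\pi_2\circ f$ has corank $l$.
The equation implies that $k = 0$ if and only if $l = 0$.

For $n = 2$, Ishikawa and Machida \cite{IM1} proved that, after a local approximation,
the two fronts have only cuspidal edges and swallowtails.
They showed that the jets of a solution can be moved freely among the jets allowed by the equation,
and then counted dimensions.
They studied three variables in \cite{IM2}, where singularities that are unstable as fronts already appear,
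and the systems in arbitrary dimension in \cite{IM3}.
Craizer, Domitrz and Rios \cite{CDR} studied the singularities of two special classes of even-dimensional solutions.
For transversality within spaces of solutions in general, see Damon \cite{D}.

Two dimension counts are relevant.
For a generic Legendrian immersion, subject to no equation, the front has corank $k$ in codimension
\begin{equation}\label{count1}
\tfrac12 k(k+1).
\end{equation}
For $n \leq 5$ its singularities are of the types $A, D, E$, and have corank at most two \cite{AGV}.
For a solution, the tangent planes lie in the hypersurface $\{\omega = 0\}$ of the Lagrangian Grassmannian.
In that hypersurface, the planes with coranks $k, l \geq 1$ have codimension
\begin{equation}\label{count2}
\tfrac12 k(k+1) + \tfrac12 l(l+1) - 1.
\end{equation}
The method of \cite{IM1} thus predicts that $\Sigma^{k,l}$ has codimension (\ref{count2}) on a generic solution.

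\medskip

We show that this prediction fails for all $k, l \geq 2$.
Let $D^e$ denote a closed ball of dimension $e$, and let $f_0 : D^e\times D^{n-e} \to M$ be a geometric solution.
We call the pair $(k,l)$ {\it persistent in codimension $e$} along $f_0$ if,
for every geometric solution $f$ in some $C^1$ neighborhood of $f_0$,
the set $\Sigma^{k,l}(f)$ meets every disc $D^e\times\{\tau\}$.
Then $\Sigma^{k,l}(f)$ is non-empty and has Hausdorff dimension at least $n-e$.

\begin{Th}\label{main}
Let $c \neq 0$, $k \geq 2$ and $n \geq \max\{4,\ \frac12 k(k-1)+2\}$.
Set $e = \frac12 k(k-1)+1$, except that $e = 3$ when $n = 4$ and $c > 0$.
There is a real analytic geometric solution $f_0 : D^e\times D^{n-e} \to M$ to $\Hess = c$,
whose front is an immersion on a dense open set, with the following properties.

{\rm (i)} The pair $(k,2)$ is persistent in codimension $e$ along $f_0$.

{\rm (ii)} For every geometric solution $f$ in some $C^2$ neighborhood of $f_0$,
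the set where $\pi_1\circ f$ has corank $k$ equals $\Sigma^{k,2}(f)$,
and is the graph of a smooth map $D^{n-e} \to D^e$.
\end{Th}

The domain can be taken to be an arbitrarily small neighborhood of a point on one fixed analytic germ.
Hence these singularities cannot be removed even by a local approximation.

\begin{Cor}\label{cor}
{\rm (a)} For every $n \geq 4$ and $c \neq 0$, there is a non-empty open set of geometric solutions
for which $\Sigma^{2,2}$ is a non-empty submanifold of codimension at most $3$.
The count {\rm (\ref{count2})} gives codimension $5$.

{\rm (b)} Let $k \geq 3$ and $\frac12 k(k-1)+2 \leq n < \frac12 k(k+1)$, so that $n = 5, 8, 9, 12, 13, 14, \dots$.
There is a non-empty open set of geometric solutions whose fronts all have points of corank $k$.
A generic Legendrian immersion of the same dimension has no such point.
\end{Cor}

So imposing the equation can make a front more singular than a generic one, in a way that no perturbation undoes.
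In the two lowest dimensions we identify the singularities.

\begin{Prop}\label{types}
Let $f$ be as in Theorem \ref{main} {\rm (ii)}, with the domain and the neighborhood sufficiently small.

{\rm (a)} If $n = 4$ and $c < 0$, the front is of type $D_4^+$ at every point of the surface $\Sigma^{2,2}(f)$.
Near such a point its singular set consists of two smooth hypersurfaces crossing transversally along this surface.

{\rm (b)} If $n = 5$ and $k = 3$, the front is of the non-simple type $P_8$ at every point of the curve $\Sigma^{3,2}(f)$.
Its modulus does not vary: the cubic form is always equivalent over $\C$ to $\xi_1^3+\xi_2^3+\xi_3^3$.
\end{Prop}

Next we look for the number that replaces (\ref{count2}). Set
$$
e(k,l) = \left\lfloor \frac{(k+1)^2}{4} \right\rfloor + \left\lfloor \frac{(l+1)^2}{4} \right\rfloor - 2.
$$

\begin{Th}\label{half}
Let $c \neq 0$, $k, l \geq 2$ and $n \geq k+l+2e(k,l)+1$.
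There is a geometric solution to $\Hess = c$, whose front is an immersion on a dense open set,
along which $(k,l)$ is persistent in codimension $e(k,l)$.
\end{Th}

In particular, the front has corank $k$ persistently in codimension $e(k,2) = \lfloor (k+1)^2/4 \rfloor$.
For large $k$ this is about half of (\ref{count1}).

Let $\Sym_k$ be the space of real symmetric $k\times k$ matrices.
As we recall in \S 2, the local model of the equation at a plane with coranks $(k,l)$ is
$$
X = \{ (A,B) \in \Sym_k\times\Sym_l \mid \det B = \kappa\det A \}, \qquad \kappa \neq 0,
$$
and the planes with coranks $(k,l)$ correspond to the origin.
In this model $e(k,l)$ is the exact topological threshold.

\begin{Prop}\label{sharp}
Let $k, l \geq 2$. Every continuous map to $X$ from a compact smooth manifold of dimension less than $e(k,l)$
is a uniform limit of continuous maps to $X\setminus\{0\}$.
\end{Prop}

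The hypersurface $\{\omega = 0\}$ is singular exactly where $k, l \geq 2$.
Since $k+l \leq n$, this cannot happen for $n \leq 3$, so the phenomenon is absent from \cite{IM1}\cite{IM2}.
The simplest case shows the mechanism.
If $A, B \in \Sym_2$ and $\det B = -\det A$, then
$$
\tr(A^2) + \tr(B^2) = (\tr A)^2 + (\tr B)^2 .
$$
The six conditions $A = B = 0$ then follow from the two conditions $\tr A = \tr B = 0$,
and a transversal zero of two functions survives perturbation.
In general we use an intersection number modulo two.
This is in the spirit of the topological arguments of Lax \cite{L}
and of Friedland, Robbin and Sylvester \cite{FRS} for multiple eigenvalues.

\begin{Rem}
{\rm
We do not obtain a complete list of generic singularities for $n \geq 4$.
Proposition \ref{sharp} concerns fields of tangent planes, and does not construct perturbations of solutions.
For the equation $K = c$ of constant Gauss--Kronecker curvature we prove persistence too,
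but only near solutions whose fronts are singular everywhere.
}
\end{Rem}

In \S 2 we give a criterion for persistence.
We prove Theorem \ref{main} and Proposition \ref{types} in \S 3,
and Theorem \ref{half} and Proposition \ref{sharp} in \S 4.
The equation $K = c$ is treated in \S 5.

\section{A criterion for persistence.}

Fix $I \subset \{1,\dots,n\}$ and set $\xi = (p_i)_{i\in I}$, $\eta = (x_j)_{j\notin I}$.
A function $F(\xi,\eta)$ generates a Legendrian immersion by
$$
x_I = -F_\xi, \qquad p_{I^c} = F_\eta, \qquad z = F - \xi\cdot F_\xi .
$$
Every Legendrian immersion $f$ for which $(\xi,\eta)\circ f$ is a local diffeomorphism is locally of this form.
On a compact domain this condition is $C^1$-open. Set
$$
P = -F_{\xi\xi}, \qquad Q = F_{\eta\eta}.
$$
These symmetric matrices are blocks of the Jacobian matrix of $(x_I, p_{I^c})$ with respect to $(\xi,\eta)$.
So they are functions on the domain of $f$, determined smoothly by the $1$-jet of $f$.

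Since $f^*\theta = 0$, the kernels of $d(\pi_1\circ f)$ and $d(\pi_2\circ f)$
are those of $d(x\circ f)$ and $d(p\circ f)$.
They are thus identified with $\ker P$ and $\ker Q$.
The condition $f^*\omega = 0$ becomes
\begin{equation}\label{PQ}
\det Q = c\det P .
\end{equation}

Suppose that we have block decompositions
$$
P = \begin{pmatrix} P_0 & P_1 \\ {}^tP_1 & P_* \end{pmatrix}, \qquad
Q = \begin{pmatrix} Q_0 & Q_1 \\ {}^tQ_1 & Q_* \end{pmatrix},
$$
with $P_0 \in \Sym_k$, $Q_0 \in \Sym_l$, and $P_*, Q_*$ invertible.
An empty block is allowed and has determinant $1$. Put
$$
A = P_0 - P_1P_*^{-1}\,{}^tP_1, \qquad
B = Q_0 - Q_1Q_*^{-1}\,{}^tQ_1, \qquad
\kappa = c\,\frac{\det P_*}{\det Q_*}.
$$
Then $\kappa$ is a nowhere vanishing function, and (\ref{PQ}) reads
\begin{equation}\label{AB}
\det B = \kappa\det A .
\end{equation}
The coranks of the two fronts are those of $A$ and $B$. In particular $\Sigma^{k,l}(f) = \{A = B = 0\}$.

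\medskip

For $1 \leq m \leq k-1$, let $C_{k,m} \subset \Sym_k$ be the closed cone of matrices $sR$,
where $s \geq 0$, $R^2 = \mathrm{Id}$, and $R$ has exactly $m$ negative eigenvalues.
These matrices $R$ form a Grassmannian of dimension $m(k-m)$.
Hence $C_{k,m}\setminus\{0\}$ is a submanifold of dimension at least $2$, and its codimension is $\delta(k,m)-1$, where
$$
\delta(k,m) = \tfrac12 k(k+1) - m(k-m).
$$
The number $\delta(k,m)$ is also the dimension of the space of block diagonal symmetric matrices with blocks of sizes $k-m$ and $m$.

Let $R_0 = \diag(\mathrm{Id}_{k-m}, -\mathrm{Id}_m)$.
For $s > 0$, the tangent space of $C_{k,m}$ at $sR_0$ is spanned by $R_0$ and the matrices whose diagonal blocks vanish.
Therefore:
\begin{equation}\label{tangent}
\mbox{a block diagonal matrix is tangent to $C_{k,m}$ at $sR_0$ only if it is a multiple of $R_0$.}
\end{equation}
Note also that $C_{2,1}$ is the plane of traceless matrices.

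Fix $m$ and $m'$, and set
$$
J = C_{k,m}\times C_{l,m'}, \qquad e = \delta(k,m)+\delta(l,m')-2 .
$$
The part $J^\circ$ of $J$ where both matrices are non-zero is a submanifold of codimension $e$ in $\Sym_k\times\Sym_l$.
The rest of $J$ is a union of three submanifolds of codimension at least $e+2$.

\begin{Lem}\label{cone}
Suppose $(-1)^{m+m'}\kappa < 0$. If $(A,B) \in J$ satisfies {\rm (\ref{AB})}, then $A = B = 0$.
\end{Lem}

\Proof
Write $A = sR$ and $B = tR'$ with $s, t \geq 0$.
Then (\ref{AB}) gives $t^l = (-1)^{m+m'}\kappa\, s^k$, so $s = t = 0$.
\QED

Call a continuous map $\varphi : D^e \to \Sym_k\times\Sym_l$ {\it admissible} if $\varphi(\pa D^e)\cap J = \emptyset$.
Approximate $\varphi$ by a smooth map transverse to the four strata of $J$.
The approximation meets $J$ at finitely many points, all in $J^\circ$.
Let $\ind(\varphi) \in \mathbf{Z}/2$ be their number modulo two.

This number does not depend on the approximation, and is invariant under homotopy through admissible maps.
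Indeed, a transverse homotopy has a domain of dimension $e+1$, so it misses $J\setminus J^\circ$.
The inverse image of $J$ is then a compact $1$-manifold whose boundary lies in the two ends of the homotopy (cf.\ \cite{H}).
Since $J$ is closed, a map with $\ind(\varphi) = 1$ must meet $J$.

\begin{Prop}\label{criterion}
Let $f_0$ be a geometric solution on $D^e\times D^{n-e}$ on which $A$, $B$ and $\kappa$ are defined,
with $(-1)^{m+m'}\kappa < 0$.
Suppose that the restriction of $(A,B)$ to each disc $D^e\times\{\tau\}$ is admissible and has index $1$.
Then $(k,l)$ is persistent in codimension $e$ along $f_0$.
\end{Prop}

\Proof
The image of $\pa D^e\times D^{n-e}$ under $(A,B)$ is compact and disjoint from $J$.
Let $f$ be a geometric solution sufficiently $C^1$-close to $f_0$.
Then $A_f$, $B_f$, $\kappa_f$ are defined and uniformly close to $A$, $B$, $\kappa$.
On each disc the linear homotopy from $(A,B)$ to $(A_f,B_f)$ is admissible.
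So $(A_f,B_f)$ has index $1$ and meets $J$.
At a point where it does, Lemma \ref{cone} gives $A_f = B_f = 0$.
\QED

\section{Persistent singularities of improper affine spheres and their duals.}

We prove Theorem \ref{main}. We first exclude the case $n = 4$, $c > 0$, which is treated afterwards.

Put $r = n-k-2 \geq 0$.
If $r \geq 1$, choose $\gamma_1, \dots, \gamma_r \in \{\pm 1\}$ with
\begin{equation}\label{sign}
c\,\gamma_1\cdots\gamma_r < 0 .
\end{equation}
If $r = 0$, then $(n,k)$ is $(4,2)$ or $(5,3)$.
In the first case $c < 0$ by assumption.
In the second case the map $(x,z,p) \mapsto (x,-z,-p)$ changes the sign of $c$ and preserves coranks, so we may assume $c < 0$.
Thus (\ref{sign}) holds in all cases.

Take $\xi = (y,a,v) \in \R^{k-1}\times\R\times\R^r$ and $\eta = (\eta_1,\eta_2)$.
The hypothesis on $n$ gives $\frac12(k-1)(k-2) \leq r+1$.
So we can assign to the pairs $1 \leq i < j \leq k-1$ distinct variables $t_{ij}$ from among $\eta_1, v_1, \dots, v_r$. Set
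$$
g(y,v,\eta_1) = \frac16\sum y_i^3 + \sum_{i<j} t_{ij}\,y_iy_j + \frac12\sum\gamma_i v_i^2 .
$$
By the Cauchy--Kovalevskaya theorem there is an analytic germ $G(y,v,\eta_1)$ with
$$
G_{\eta_1\eta_1} = -c\det(-G''), \qquad G = -g + O(\eta_1^2),
$$
where $G''$ is the Hessian matrix in the variables $(y,v)$.
Let $f_0$ be generated by
$$
F = G - \frac16 a^3 - \frac12 a\,\eta_2^2 .
$$
Up to the order of the variables,
$$
P = \diag(-G'',\ a), \qquad Q = \diag\big(-c\det(-G''),\ -a\big).
$$
So (\ref{PQ}) holds, and $f_0$ is a geometric solution.

Let $P_* = -G_{vv}$ and let $Q_*$ be empty.
Near the origin $P_*$ is invertible, and $\kappa = c\det P_* < 0$ by (\ref{sign}). We obtain
\begin{equation}\label{model}
A = \diag(A_1,\ a), \qquad B = \diag(\vert\kappa\vert\det A_1,\ -a),
\end{equation}
where $A_1 \in \Sym_{k-1}$ is the Schur complement of $P_*$ in $-G''$.

Since $G_{yv}$ vanishes at the origin, $A_1$ has the same linear part as $g_{yy}$.
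The diagonal entries of $g_{yy}$ are the $y_i$, and the other entries are the $t_{ij}$. Hence
$$
\sigma = (A_1,a) \in \Sym_{k-1}\times\R
$$
is a submersion at the origin, onto a space of dimension $e = \frac12k(k-1)+1$.
Complete $\sigma$ to a coordinate system $(\sigma,\tau)$, and restrict $f_0$ to any small product $D^e\times D^{n-e}$ in these coordinates.
The front is an immersion on the dense open set $\{a\det A_1 \neq 0\}$.

We apply Proposition \ref{criterion} with $l = 2$ and $m = m' = 1$.
The sign condition is $\kappa < 0$, and $\delta(k,1)+\delta(2,1)-2 = e$.

\begin{Lem}\label{index1}
On each disc $D^e\times\{\tau\}$, the map {\rm (\ref{model})} is admissible and has index $1$.
\end{Lem}

\Proof
If $\vert\kappa\vert$ is replaced in (\ref{model}) by any positive function,
then the map still vanishes only at $\sigma = 0$ and satisfies (\ref{AB}) with a negative coefficient.
By Lemma \ref{cone} it is admissible.
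So we may deform $\vert\kappa\vert$ to $1$.
For small $\varepsilon > 0$ the index is then that of
$$
(A_1,a) \longmapsto \big(\diag(A_1,\ a),\ \diag(\det A_1-\varepsilon,\ -a)\big).
$$
This map takes a value in $J$ exactly when
$$
\diag(A_1,a) = sR \in C_{k,1}, \qquad \det A_1 - a = \varepsilon .
$$
The second equation excludes $s = 0$, and the first gives $a = \pm s$.

If $a = s$, then $A_1$ has exactly one negative eigenvalue.
So $\det A_1 - a = -s^{k-1}-s < 0$, which is impossible.
If $a = -s$, then $A_1 = s\,\mathrm{Id}$ and $s^{k-1}+s = \varepsilon$.
This has exactly one positive solution $s$, which is small.
The corresponding value is $(sR_0,\ \diag(-s,s)) \in J^\circ$.

By (\ref{tangent}), a vector at this point whose image is tangent to $J$ must be a multiple of $(\mathrm{Id},-1)$.
Along $(\mathrm{Id},-1)$ the derivative of $\det A_1-a$ is $(k-1)s^{k-2}+1 \neq 0$.
Hence only the zero vector has its image tangent to $J$.
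As $J^\circ$ has codimension $e$, the intersection is transversal.
\QED

This proves (i). For (ii), let $b_f \in \Sym_{k-1}\times\R$ be the block diagonal part of $A_f$.
If $f$ is $C^2$-close to $f_0$, then $b_f$ is $C^1$-close to $\sigma$.
Hence $b_f$ is an injective immersion on each disc $D^e\times\{\tau\}$, and has at most one zero there.
Now
$$
\Sigma^{k,2}(f) \subset \{A_f = 0\} \subset \{b_f = 0\},
$$
and by (i) the first set meets every disc, at an interior point.
So the three sets coincide.
By the implicit function theorem they form a smooth graph over $D^{n-e}$.

\medskip

It remains to treat $n = 4$, $c > 0$.
The scaling $(x,z,p) \mapsto (\lambda x, z, p/\lambda)$ reduces us to $c = 1$.
We use a solution obtained from a holomorphic function, of the kind considered in \cite{CDR}.
For $w = \xi+\sqrt{-1}\,\eta \in \C^2$, set
$$
F = \mathrm{Re}\left(\frac{w_1^3+w_2^3}{6} + \frac{\sqrt{-1}}{2}\,w_1^2w_2\right).
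$$
Then
$$
P = Q = -\begin{pmatrix} \xi_1-\eta_2 & -\eta_1 \\ -\eta_1 & \xi_2 \end{pmatrix}.
$$
So (\ref{PQ}) holds, and $\sigma = P \in \Sym_2$ can be completed to linear coordinates $(\sigma,\tau)$.

For a nearby solution $f$, consider the three functions $P_{11}-P_{22}$, $P_{12}$ and $\tr Q$.
For $f_0$ they are independent linear functions of $\sigma$.
By Brouwer's degree, for $f$ they have a common zero on each disc.
At such a zero $P$ is scalar and $Q$ is traceless, so $\det Q \leq 0 \leq \det P$.
By (\ref{PQ}) both determinants vanish, and so $P = Q = 0$.
This is (i), and (ii) follows as before with $b_f = P_f$.

Theorem \ref{main} is proved. Corollary \ref{cor} follows from it and (\ref{count1}).
\QED

\begin{Ex}
{\rm
For $c = -1$ the solutions in dimensions four and five are polynomial. For $n = 4$,
$$
F = -\frac16(\xi_1^3+\xi_2^3) + \frac12\xi_1\eta_1^2 - \frac12\xi_2\eta_2^2, \qquad
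P = \diag(\xi_1,\xi_2), \quad Q = \diag(\xi_1,-\xi_2).
$$
For $n = 5$ and $k = 3$, put $\phi = \eta_1-\frac12\eta_1^2$, and let $\chi(\eta_1)$ satisfy $\chi'' = -\phi^2$ and $\chi(0) = \chi'(0) = 0$. Then
$$
F = -\frac16(\xi_1^3+\xi_2^3+\xi_3^3) - \phi\,\xi_1\xi_2 + \chi - \frac12\xi_3\eta_2^2,
$$
$$
P = \begin{pmatrix} \xi_1 & \phi & 0 \\ \phi & \xi_2 & 0 \\ 0 & 0 & \xi_3 \end{pmatrix}, \qquad
Q = \diag(\xi_1\xi_2-\phi^2,\ -\xi_3).
$$
The front has corank three along the $\eta_2$-axis, and every nearby solution has such a curve.
}
\end{Ex}

\noindent{\it Proof of Proposition \ref{types}}\,:
In both cases $r = 0$, so $A = P$ and $B = Q$.
Fix a point of $\Sigma^{k,2}(f)$, and center $(\xi,\eta)$ there.
The front has the generating family $F(\xi,\eta)+\xi\cdot x_I-z$.
Its type is that of the germ $F(\xi,0)$ with the affine part removed.

This germ has no quadratic part, since $P = 0$.
Its cubic part $\Phi(\xi)$ is given by first derivatives of $P$, so it is close to $\pm\frac16\sum\xi_i^3$.
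Hence $\Phi$ is a non-singular cubic form.
The type is $D_4^+$ for $k = 2$ and $P_8$ for $k = 3$ (see \cite{AGV}).

For (a), the singular set is $\{\det P = 0\}$.
The matrix $P$ vanishes along $\Sigma^{2,2}(f)$, and its transversal derivative is close to that of $\diag(\xi_1,\xi_2)$.
Hence $\det P$ is critical along this surface, with non-degenerate indefinite transversal Hessian.
The Morse lemma with parameters gives the normal crossing.

For (b), let $P^{(1)}$ and $Q^{(1)}$ be the linear parts of $P$ and $Q$.
As $\det P$ vanishes to third order, (\ref{PQ}) gives $\det Q^{(1)} \equiv 0$.
A linear space of singular matrices in $\Sym_2$ has dimension at most one.
So $Q^{(1)} = \ell\,E$, for a linear form $\ell$ and a constant matrix $E$.
The cubic term of $\det Q$ is then a multiple of $\ell$, and by (\ref{PQ}) so is $\det P^{(1)}$.

On $\eta = 0$, the polynomial $\det P^{(1)}$ is, up to sign, the Hessian determinant of $\Phi$.
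Write $\Phi$ over $\C$ in the Hesse form $\xi_1^3+\xi_2^3+\xi_3^3+6\lambda\xi_1\xi_2\xi_3$, with $1+8\lambda^3 \neq 0$.
Its Hessian determinant is a non-zero multiple of
$$
\lambda^2(\xi_1^3+\xi_2^3+\xi_3^3) - (1+2\lambda^3)\,\xi_1\xi_2\xi_3 .
$$
This cubic has a linear factor, so it is singular.
That happens only if $\lambda = 0$ or
$$
(1+2\lambda^3)^3 - 27\lambda^6 = (\lambda^3-1)^2(8\lambda^3+1) = 0 .
$$
Thus $\lambda^4 = \lambda$.
These are the members of the Hesse pencil with $j$-invariant zero, and they are equivalent to $\xi_1^3+\xi_2^3+\xi_3^3$.
\QED

\section{The smallest codimension of a persistent singularity.}

We prove Theorem \ref{half}. Take $m = \lfloor k/2\rfloor$ and $m' = \lfloor l/2\rfloor$.
Then $\delta(k,m) = \lfloor (k+1)^2/4\rfloor$, and likewise for $l$, so $J$ has codimension $e = e(k,l)$.
We first construct a family of matrices with index $1$, and then a solution that carries it.

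Let $W$ be the space of traceless block diagonal matrices in $\Sym_k$, with blocks of sizes $k-m$ and $m$.
Define $W' \subset \Sym_l$ and $R_0'$ in the same way as $W$ and $R_0$.
Then $\dim(W\times W') = e$. Let $D^e$ be the unit ball of $W\times W'$.

Choose a non-negative $\psi \in C_c^\infty(\R)$ which vanishes on $(-\infty,0]$ and is positive on $(0,L)$.
Here $L$ exceeds all differences of eigenvalues that occur in a neighborhood of $D^e$.
For a symmetric matrix $S$ with eigenvalues $\lambda_i$ and orthonormal eigenvectors $u_i$, set
$$
\Gamma(S) = \sum_i\Big(\sum_j\psi(\lambda_i-\lambda_j)\Big)\,u_i\,{}^tu_i
= \int_\R \hat\psi(t)\,\exp(\sqrt{-1}\,tS)\ \tr\exp(-\sqrt{-1}\,tS)\,dt,
$$
where $\psi(\lambda) = \int\hat\psi(t)\exp(\sqrt{-1}\,t\lambda)\,dt$.
The function $\hat\psi$ decreases rapidly, and the derivatives of $\exp(\sqrt{-1}\,tS)$ in $S$ grow polynomially in $t$.
So $\Gamma$ is $C^\infty$.

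In the range considered, $\Gamma(S)$ is positive semi-definite,
and its kernel is the eigenspace of the least eigenvalue $\lambda_{\min}(S)$.
For $S \in W$, the matrix $\Gamma(S)$ is block diagonal, and it vanishes only if $S = 0$.
For $s = (S,S') \in D^e$ define
\begin{equation}\label{family}
A(s) = R_0\,\Gamma(S), \qquad B(s) = R_0'\,\Gamma(S').
\end{equation}
These are symmetric matrices with $\det A(s) = \det B(s) = 0$.

\begin{Lem}\label{index2}
The map {\rm (\ref{family})} is admissible and has index $1$.
\end{Lem}

\Proof
A singular matrix in $C_{k,m}$ or $C_{l,m'}$ is zero.
So a pair of singular matrices, not both zero, lies outside $J$. This gives admissibility.

Deform $\Gamma(S)$ linearly to $S-\lambda_{\min}(S)\,\mathrm{Id}$, and do the same for $S'$.
The matrices stay positive semi-definite with the same kernel, so the homotopy is admissible.
Next replace $-\lambda_{\min}(S)$ by the smooth function
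$$
\mu(S) = \frac1T\log\tr\exp(-TS).
$$
It is strictly larger than $-\lambda_{\min}(S)$, and tends to it uniformly as $T \to \infty$.
For large $T$ the index is therefore that of
$$
(S,S') \longmapsto \big(R_0(S+\mu(S)\,\mathrm{Id}),\ R_0'(S'+\mu(S')\,\mathrm{Id})\big).
$$

The matrix $S+\mu(S)\,\mathrm{Id}$ is positive definite and commutes with $R_0$.
If $R_0(S+\mu(S)\,\mathrm{Id})$ lies in $C_{k,m}$, then its square is scalar.
So $S$ is scalar, and $S = 0$. The same holds for $S'$.
Thus the map meets $J$ only at $S = S' = 0$, where its value is in $J^\circ$.

By (\ref{tangent}), a vector $(\dot S,\dot S')$ whose image is tangent to $J$ has $\dot S$ and $\dot S'$ scalar, hence zero.
So the intersection is transversal.
\QED

Put $r = n-k-l-2e \geq 1$.
Take $\xi \in \R^k$ and $\eta = (y,s,w,v) \in \R^l\times\R^e\times\R^e\times\R^r$, identifying $\R^e$ with $W\times W'$.
For any smooth symmetric matrices $A(s)$, $B(s)$, and signs $\gamma_i = \pm1$, consider
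\begin{equation}\label{ruled}
F = -\frac12\,{}^t\xi A(s)\xi + \frac12\,{}^tyB(s)y + s\cdot w + \frac12\sum\gamma_iv_i^2 .
\end{equation}
The term $s\cdot w$ is the familiar device that makes a Hessian determinant independent of derivatives in $s$.

We have $P = A(s)$. Let $P_*$ be empty, and let $Q_*$ be the block of $Q$ in the variables $(s,w,v)$. It has the form
$$
Q_* = \begin{pmatrix} * & \mathrm{Id} & 0 \\ \mathrm{Id} & 0 & 0 \\ 0 & 0 & \diag(\gamma_i) \end{pmatrix}.
$$
So $\det Q_* = (-1)^e\gamma_1\cdots\gamma_r$, and the $(s,s)$ block of $Q_*^{-1}$ vanishes.
In $Q$, the variable $y$ is coupled with $s$ but not with $w$ or $v$.
Hence the Schur complement of $Q_*$ is exactly $B(s)$.
Thus (\ref{ruled}) generates a geometric solution if and only if
$$
\det B(s) = \kappa\det A(s), \qquad \kappa = (-1)^e c\,\gamma_1\cdots\gamma_r .
$$

Choose the signs so that $(-1)^{m+m'}\kappa < 0$, and insert (\ref{family}).
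Let $\tau = (\xi,y,w,v)$ range over a closed ball.
By Lemma \ref{index2} and Proposition \ref{criterion}, the pair $(k,l)$ is persistent in codimension $e$ along this solution.

Its front is singular everywhere, so we modify it.
Let $U$ be the dense open set of those $s$ for which $A(s)$ and $B(s)$ both have corank one.
On $U$, the orthogonal projections $\Pi_A$, $\Pi_B$ onto the kernels are smooth.
So are the products $d_A$, $d_B$ of the non-zero eigenvalues.

Let $h = \sum\varepsilon_i\chi_i$, where the $\chi_i \geq 0$ are bump functions with compact support in $U$ and no common zero in $U$.
If the $\varepsilon_i > 0$ decrease fast enough, then
$$
\tilde A = A + \frac{h}{d_A}\Pi_A, \qquad \tilde B = B + \frac{\kappa h}{d_B}\Pi_B
$$
extend smoothly by $A$ and $B$ outside $U$, and are as close to $A$ and $B$ as we wish.
The index is unchanged.
Since $\det\tilde A = h$ and $\det\tilde B = \kappa h$, formula (\ref{ruled}) again gives a geometric solution.
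Its front is an immersion whenever $s \in U$.
This proves Theorem \ref{half}.
\QED

\noindent{\it Proof of Proposition \ref{sharp}}\,:
We construct a retraction onto $X$ whose fiber over $0$ is small.

Let $A$ be a symmetric matrix, and let $\nu(A)$ be the least absolute value of its eigenvalues.
For $0 \leq t \leq \nu(A)$, let $A_t$ be obtained by moving every eigenvalue of $A$ a distance $t$ toward zero.
If $A$ is invertible, then $\det A_t$ runs strictly monotonically from $\det A$ to $0$.
So for each $d$ between $0$ and $\det A$, inclusive, there is a unique matrix $\Theta(A,d) = A_t$ with determinant $d$.
For singular $A$ this means $\Theta(A,0) = A$.

The map $\Theta$ is continuous.
At invertible $A$ this follows from monotonicity, and at singular $A$ from $\Vert \Theta(A,d)-A\Vert \leq \nu(A)$.
We have $\Theta(A,\det A) = A$, and $\Theta(A,d) = 0$ only if $A^2$ is scalar.

Now let $d(A,B)$ be the median of the three numbers $0$, $\kappa\det A$ and $\det B$.
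It lies between $0$ and each of the other two. Hence
$$
\rho(A,B) = \big(\Theta(A,\,d/\kappa),\ \Theta(B,\,d)\big), \qquad d = d(A,B),
$$
is a continuous retraction of $\Sym_k\times\Sym_l$ onto $X$.

The set $\rho^{-1}(0)$ is contained in $Z = \{A^2 \mbox{ and } B^2 \mbox{ are scalar}\}$.
This is the union of the products $C_{k,m}\times C_{l,m'}$, where we now also allow $m = 0, k$ and $m' = 0, l$.
The minimum of $\delta(k,m)$ over $m$ is $\lfloor (k+1)^2/4\rfloor$.
So $Z$ is a finite union of submanifolds of codimension at least $e(k,l)$.

By general position, a map $\varphi$ as in the statement is a uniform limit of smooth maps $\varphi_i$ to $\Sym_k\times\Sym_l$ that miss $Z$.
The maps $\rho\circ\varphi_i$ take values in $X\setminus\{0\}$ and converge uniformly to $\rho\circ\varphi = \varphi$.
\QED

\section{Hypersurfaces of constant Gauss--Kronecker curvature.}

For a graph in $\R^{n+1}$, the equation $K = c$ corresponds to the form
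$$
c\,(1+\vert p\vert^2)^{(n+2)/2}\,dx_1\wedge\dots\wedge dx_n - dp_1\wedge\dots\wedge dp_n .
$$
The kernel of the differential of the dual front is again that of $d(p\circ f)$ (cf.\ \cite{IM1}\cite{IM3}).
So (\ref{AB}) holds with $\kappa$ multiplied by a positive function.
Only the sign of $\kappa$ was used in \S 2, and therefore Proposition \ref{criterion} applies to $K = c$ as well.

\begin{Prop}
Let $c \neq 0$, $k, l \geq 2$ and $n \geq k+l+2e(k,l)+1$.
There is a geometric solution to $K = c$ along which $(k,l)$ is persistent in codimension $e(k,l)$.
For $k = l = 2$, it is enough that $n \geq 5$, or that $n = 4$ and $c < 0$.
\end{Prop}

\Proof
The immersion generated by (\ref{ruled}) and (\ref{family}) has $\det P = \det Q = 0$.
So it is also a geometric solution to $K = c$, and Lemma \ref{index2} gives the first assertion.

For the second, take $\xi = (\xi_1,\xi_2,v) \in \R^2\times\R^{n-4}$, $\eta \in \R^2$, and
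$$
F = -\frac16\xi_1^3 + \frac16\eta_1^3 - \frac12\sum\gamma_iv_i^2, \qquad
\gamma_i = \pm 1, \quad c\,\gamma_1\cdots\gamma_{n-4} < 0 .
$$
Again $\det P = \det Q = 0$. We have $\kappa < 0$, $\tr A = \xi_1$ and $\tr B = \eta_1$.
By Brouwer's degree, for every $C^1$-close solution the two traces have a common zero on each disc in the variables $(\xi_1,\eta_1)$.
At that zero $A = B = 0$, by Lemma \ref{cone}.
\QED

Thus the count (\ref{count2}) fails for geometric solutions to $K = c$ too.
We do not know whether these neighborhoods contain a solution whose front is an immersion on a dense open set,
as they do for $\Hess = c$.

\begin{thebibliography}{99}

\bibitem{AGV}
V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko,
{\it Singularities of Differentiable Maps I}, Birkh\"auser, 1985.

\bibitem{C}
E. Calabi, {\it Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens},
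Michigan Math. J. {\bf 5} (1958), 105--126.

\bibitem{CDR}
M. Craizer, W. Domitrz, P. de M. Rios, {\it Even dimensional improper affine spheres}, arXiv:1212.4722.

\bibitem{D}
J. Damon, {\it Generic properties of solutions to partial differential equations},
Arch. Rational Mech. Anal. {\bf 140} (1997), 353--403.

\bibitem{FRS}
S. Friedland, J.W. Robbin, J.H. Sylvester, {\it On the crossing rule},
Comm. Pure Appl. Math. {\bf 37} (1984), 19--37.

\bibitem{H}
M.W. Hirsch, {\it Differential Topology}, Springer, 1976.

\bibitem{IM1}
G. Ishikawa, Y. Machida,
{\it Singularities of improper affine spheres and surfaces of constant Gaussian curvature}, arXiv:math/0502154.

\bibitem{IM2}
G. Ishikawa, Y. Machida,
{\it Extra singularities of geometric solutions to Monge-Amp\`ere equation of three variables},
RIMS K\^oky\^uroku {\bf 1502} (2006).

\bibitem{IM3}
G. Ishikawa, Y. Machida, {\it Monge-Amp\`ere systems with Lagrangian pairs}, arXiv:1503.01529.

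\bibitem{J}
K. J\"orgens, {\it \"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$},
Math. Ann. {\bf 127} (1954), 130--134.

\bibitem{L}
P.D. Lax, {\it The multiplicity of eigenvalues}, Bull. Amer. Math. Soc. {\bf 6} (1982), 213--214.

\bibitem{P}
A.V. Pogorelov, {\it On the improper convex affine hyperspheres}, Geom. Dedicata {\bf 1} (1972), 33--46.

\end{thebibliography}

\end{document}
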